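\documentclass[aps,preprint,amsmath,amssymb]{revtex4-1}

\newcommand{\Lap}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\res}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\prf}{\medskip\noindent\textit{Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{First-principles vibrational spectra of glasses from a size-independent number of calculations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of {\it ab initio} calculations needed to obtain the dynamical matrix of an insulating glass does not have to grow with the number of atoms, despite the long range of the Coulomb interaction. Under explicit localization and stability hypotheses on the Kohn-Sham ground state, the force constants are an exact combination of three exponentially decaying matrices. As a result $O(\log^3(1/\eta))$ calculations with a modified Poisson equation give the whole dynamical matrix to accuracy $\eta$ in operator norm, and with it all frequencies and the infrared spectrum. The vibrational density of states follows from the same number of unmodified calculations. We also prove that the exponent 3 cannot be lowered for the class of systems that have this structure.
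\end{abstract}

\maketitle

\section{Introduction}

In the 1990s the vibrations of a glass were computed from first principles for silica samples of 72 atoms~\cite{sarnthein}. The work of the following two decades has been reviewed by Kob and Ispas~\cite{kob}, who draw two conclusions. The first is that vibrations are a more severe test than structure: density functional theory (DFT) reproduces features of the vibrational density of states (vDOS) that a structurally accurate force field misses. The second is that its cost confines DFT to a few hundred atoms. For the dynamical matrix of $N$ atoms this cost is paid $3N$ times, once for each displacement~\cite{baroni}. Ground states of silica glasses with more than 20\,000 atoms are now accessible~\cite{drabold}, so it is important to remove this factor $3N$.

If the force constants have a finite range or decay exponentially, the remedy is known: one displaces many distant atoms at once, in patterns given by a coloring~\cite{curtis,frommer}. This has recently been done for local machine-learned potentials~\cite{thiede,langer}. In a polar insulator, however, the force constants decay only as $r^{-3}$~\cite{pick,cances}, and this tail is responsible for the splitting of longitudinal and transverse modes. One can subtract its leading term using Born charges and a uniform dielectric constant~\cite{gonze,zhou}, but the remainder still decays algebraically~\cite{cances}.

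Several methods do not need rapid decay. Compression of the polarizability lowers the cost from $N^4$ to $N^3$~\cite{acp}. Compressed sensing~\cite{sanders} and hierarchical matrices~\cite{peeling} use a number of calculations that grows logarithmically with $N$, given a sparse or low-rank structure. Closest to our aim is the algorithm O1NumHess~\cite{o1}, which fits a local plus low-rank Hessian to a size-independent number of gradients, and whose accuracy is assessed by numerical tests. If only the vDOS is wanted, Lanczos and kernel polynomial methods reach accuracy $\eta$ for large $N$ with $O(1/\eta)$ force calculations~\cite{braverman}. For general symmetric matrices this rate is optimal~\cite{musco}.

The goal of this article is to prove that for an insulating glass $O(\log^3(1/\eta))$ calculations suffice, for any $N$ and with the full Coulomb interaction. For the vDOS this is an exponential gain over $1/\eta$. For the whole dynamical matrix it is, to our knowledge, the first error bound that is uniform in $N$ and includes the dipolar tail. The gain comes from using, besides the forces, the electrostatic potential, which every DFT calculation provides anyway. We first derive an exact local representation of the force constants (Theorem~1), then two reconstruction schemes (Theorems~2 and~3), and finally a matching lower bound (Theorem~4). The results are analytical, and we report no simulations.

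\section{Ab Initio Simulations}

We use atomic units and spin-unpolarized Kohn-Sham theory in the local density approximation, with local pseudopotentials and no basis set. The sample is a periodic cubic box of side $nh$, divided into $n^3$ cubic cells of a fixed side $h$. No order is assumed inside the box. Distances are periodic, and $d(\alpha,\beta)$ is the distance between two cells in the maximum norm and in units of $h$.

Ion $I$ carries a smeared charge $\nu_I(\mathbf r-\mathbf R_I)$, and the ions may also interact through a short-range energy $E_{sr}$. In the ground state the electrostatic potential is $\phi_0$, the exchange-correlation kernel is $f(\mathbf r)=dv_{xc}/d\rho$, and the Hamiltonian $H=-\frac12\nabla^2+V$ has real eigenfunctions $\psi_p$ with energies $e_p$. The levels below $e_F$ are occupied and all others lie above $e_F$. The polarizability of the non-interacting electrons is
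\begin{equation}
\chi(\mathbf r,\mathbf r')=4\sum_{i\ \rm occ}\ \sum_{j\ \rm empty}
\frac{\psi_i(\mathbf r)\psi_j(\mathbf r)\psi_i(\mathbf r')\psi_j(\mathbf r')}{e_j-e_i}\quad .
\label{chi}
\end{equation}
This operator is non-negative, and by orthogonality it annihilates constants.

A displacement $u\in\mathbb R^{3N}$ changes the ionic charge by $Ju=-\sum_Iu_I\cdot\nabla\nu_I$. Let $\varrho$ be the change of the electronic charge, $\phi$ that of the electrostatic potential, and $F$ minus that of the forces. The equations of linear response are~\cite{baroni}
\begin{equation}
\varrho=-\chi(\phi+f\varrho),\qquad -\nabla^2\phi=4\pi(Ju+\varrho),\qquad F=Ku+J^T\phi ,
\label{lr}
\end{equation}
where $K_{II'}=\delta_{II'}\int\phi_0\nabla\nabla\nu_I+\partial^2E_{sr}/\partial\mathbf R_I\partial\mathbf R_{I'}$. They define the force constants through $F=\Phi u$. We call one solution of Eqs.~(\ref{lr}) an {\it ordinary calculation}. It can be obtained by perturbation theory or by a finite difference, and we allow an error of at most $\sigma$ in each number that it returns.

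We also use a second kind of calculation, in which each cell contains a fictitious electrode. Let $S$ map a vector $U\in\mathbb R^{n^3}$ to the function equal to $h^{-3/2}U_\alpha$ in cell $\alpha$. Then $S^TS=1$, and $S^T\phi$ lists the cell averages of $\phi$ up to a constant factor. In a {\it calculation with electrodes} one prescribes $u$ and $U$, and the Poisson equation in (\ref{lr}) is replaced by
\begin{equation}
-\nabla^2\phi=4\pi(Ju+\varrho+SQ),\qquad Q=\lambda\,(U-S^T\phi),\qquad \lambda=\frac{\pi}{4h^2}\quad .
\label{electrodes}
\end{equation}
Thus each cell receives a uniform charge that drives its mean potential towards the prescribed value. The calculation returns $F$ and $Q$, and only the Poisson solver has to be changed. Equation~(\ref{electrodes}) is solved by
\begin{equation}
\phi=w\,(Ju+\varrho+\lambda SU),\qquad w=\Big(-\frac{\nabla^2}{4\pi}+\lambda SS^T\Big)^{-1}.
\label{w}
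\end{equation}
The Poincar\'e inequality in each cell gives $-\nabla^2\ge(\pi/h)^2(1-SS^T)$, and hence $0\le w\le1/\lambda$.

We make three hypotheses, with positive constants $b,\Lambda,\Delta,\gamma$ that do not depend on $N$.

\medskip\noindent
(H1) {\it Bounded data.} A cell contains at most $b$ atoms, and $n^3\le bN$. The quantities $|\phi_0|$, $|V|$, $|f|$, $|e_F|$, the $C^2$ norm and support radius of each $\nu_I$, and the entries and range of the Hessian of $E_{sr}$ are at most $\Lambda$.

\medskip\noindent
(H2) {\it Insulator.} The states with $|e_k-e_F|<\Delta$, called defect states, satisfy $|\psi_k(\mathbf r)|\le\Lambda e^{-\gamma|\mathbf r-\mathbf r_k|}$, with at most $\Lambda$ centers $\mathbf r_k$ per cell. An occupied defect state $i$ and an empty one $j$ satisfy $e_j-e_i\ge\Lambda^{-1}e^{-\gamma|\mathbf r_i-\mathbf r_j|}$.

\medskip\noindent
(H3) {\it Stability.} With $X=\chi^{1/2}$ one has $1+X(f+w)X\ge\Lambda^{-1}$.

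\medskip
Hypothesis (H2) holds trivially if there is a clean gap. It also allows the gap to close as $N$ grows, provided that nearly degenerate defects are far apart. This matters because large glass models do contain states in the gap~\cite{drabold}. Hypothesis (H3) says that the electrons remain stable when macroscopic fields are short-circuited, which is the boundary condition under which Born charges are defined. It is automatic for $f=0$, and otherwise it is an assumption.

In the following $c$ denotes positive constants that depend only on $h$ and on the constants in the hypotheses. Table~\ref{tab} compares our result with the methods mentioned in the Introduction.

\begin{table}
\begin{tabular}{|l|c|c|c|}
\hline
Method & Calculations & Output & Dipolar tail\\
\hline
One atom at a time & $3N$ & $\Phi$ & included\\
Coloring~\cite{frommer,thiede,langer} & independent of $N$ & $\Phi$ & not covered\\
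Hierarchical matrices~\cite{peeling} & growing with $\log N$ & $\Phi$ & low rank assumed\\
O1NumHess~\cite{o1} & independent of $N$ & $\Phi$ & low-rank fit\\
Kernel polynomials~\cite{braverman} & $O(1/\eta)$ & vDOS & included\\
This work & $O(\log^3(1/\eta))$ & $\Phi$ & included, error bounded\\
\hline
\end{tabular}
\caption{Number of force or response calculations used by various approaches, for $N$ atoms and accuracy $\eta$.}
\label{tab}
\end{table}

\section{Locality properties}

In this section we show that the electrodes make the response of the glass exponentially local. Separating the long-range field from a short-range response is an old idea for crystals~\cite{pick,royo}. For tight-binding models, Thomas {\it et al.} have shown that the energy becomes local if the potential is kept as an additional variable~\cite{thomas}. The operator $w$ is familiar from block-spin renormalization~\cite{balaban}. What we need here is an exact identity for a disordered continuum system, with only one additional variable per cell.

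We call an operator {\it local} if its block between cells $\alpha$ and $\beta$ has norm at most $c\,e^{-\kappa d(\alpha,\beta)}$, with $\kappa>0$ independent of $N$. By the Schur test local operators are bounded. Their sums and products are local, possibly with a smaller $\kappa$. The following lemma is the estimate of Combes and Thomas~\cite{combes}.

\res{Lemma 1} {\it Let $T=-a\nabla^2+Y$, with $a\ge0$ fixed and $Y$ local. If $\|T^{-1}\|\le c$, then $T^{-1}$ is local.}

\prf Let $\theta(\mathbf r)$ be $\kappa'$ times the distance from $\mathbf r$ to cell $\beta$. For small $\kappa'$ the Schur test gives $\|e^\theta Ye^{-\theta}-Y\|\le c\kappa'$. Conjugation with $e^\theta$ changes $\nabla^2$ by terms of order at most one, whose norm from $H^1$ to $H^{-1}$ is at most $c\kappa'$. For $a>0$ we have
\begin{equation}
T^{-1}=G_0-G_0\,(Y'-Y'T^{-1}Y')\,G_0,\qquad G_0=(1-a\nabla^2)^{-1},\quad Y'=Y-1,
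\label{resolvent}
\end{equation}
so $T^{-1}$ is bounded from $H^{-1}$ to $H^1$. For $a=0$ we work in $L^2$. In both cases a Neumann series gives $\|e^\theta T^{-1}e^{-\theta}\|\le c$ for a small $\kappa'$ that is independent of $N$. Restricting to cells $\alpha$ and $\beta$ proves the claim. \done

\res{Lemma 2} {\it Under (H1) and (H2) the operator $\chi$ is local.}

\prf As in Ref.~\cite{ortner} we treat the states in the gap separately. Define $H'$ by moving the occupied defect levels to $e_F-\Delta$ and the empty ones to $e_F+\Delta$, without changing any eigenfunction. Since
\begin{equation}
\sum_{k\ \rm defect}|\psi_k(\mathbf r)\psi_k(\mathbf r')|\le c\,e^{-\gamma|\mathbf r-\mathbf r'|/2},
\label{defects}
\end{equation}
the operator $H'-H$ is local. By Lemma~1, $G_z=(H'-z)^{-1}$ is local for bounded $z$ at a fixed distance from the spectrum of $H'$.

We now use Eq.~(\ref{resolvent}) with $a=1/2$. The kernel of $G_0$ is a periodized Yukawa potential, which is square integrable and decays exponentially, and the operator between the two factors $G_0$ is local. The Cauchy-Schwarz inequality therefore gives
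\begin{equation}
|G_z(\mathbf r,\mathbf r')|\le c\,\big(1+|\mathbf r-\mathbf r'|^{-1}\big)\,e^{-\kappa|\mathbf r-\mathbf r'|}.
\label{green}
\end{equation}
The polarizability of $H'$ is $\chi'(\mathbf r,\mathbf r')=-(\pi i)^{-1}\oint G_z(\mathbf r,\mathbf r')^2dz$, where the contour encloses the occupied levels and crosses the real axis at $e_F$. Since $r^{-2}$ is locally integrable, $\chi'$ is local.

It remains to bound $\chi-\chi'$. For a pair formed by a defect state and a non-defect state $p$, the inverse energy denominator in (\ref{chi}) changes by at most $\Delta/(e_p-e_F)^2\le c/[1+(e_p-e_F)^2]$. Moreover, by (\ref{green}),
\begin{equation}
\sum_{p\ \rm non\mbox{-}defect}\frac{\psi_p(\mathbf r)^2}{1+(e_p-e_F)^2}\le\int|G_{e_F+i}(\mathbf r,\mathbf r')|^2d\mathbf r'\le c .
\end{equation}
By the Cauchy-Schwarz inequality and (\ref{defects}), these pairs contribute at most $c\,e^{-\gamma|\mathbf r-\mathbf r'|/2}$.

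For a pair of defect states $i,j$, let $\Sigma$ be the sum of the four distances from $\mathbf r,\mathbf r'$ to $\mathbf r_i,\mathbf r_j$. Since $\Sigma\ge2|\mathbf r_i-\mathbf r_j|$, (H2) bounds the contribution of the pair by $c\,e^{-\gamma\Sigma/2}$. We also have $\Sigma\ge2|\mathbf r-\mathbf r'|$ and $\Sigma\ge|\mathbf r-\mathbf r_i|+|\mathbf r-\mathbf r_j|$. Hence the sum over $i$ and $j$ is again at most $c\,e^{-\gamma|\mathbf r-\mathbf r'|/2}$. \done

To state the representation we introduce the lattice Laplacian $\Lap$ of the cells,
\begin{equation}
U\cdot\Lap U=|U|_*^2=\sum_\alpha\sum_{k=1}^3(U_{\alpha+\mathbf e_k}-U_\alpha)^2\quad ,
\end{equation}
which obeys $|U|_*^2\le12|U|^2$. We write $\one$ for the constant vector and $C^+$ for the inverse of $C$ on vectors of zero sum.

\res{Theorem 1} {\it Under (H1)--(H3) a calculation with electrodes returns
\begin{equation}
F=Au+B^TU,\qquad Q=CU-Bu ,
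\label{response}
\end{equation}
where, with positive constants $\Lambda_1,\kappa,c_0$ independent of $N$:

(i) $A$ and $C$ are symmetric, and every entry of $A$, $B$, $C$ that connects cells at distance $d$ is at most $\Lambda_1e^{-\kappa d}$ in modulus;

(ii) $C\one=0$ and $B^T\one=0$;

(iii) $C\ge c_0\Lap$.

\noindent
The force constants of the glass without electrodes are exactly
\begin{equation}
\Phi=A+B^TC^+B ,
\label{schur}
\end{equation}
and in an ordinary calculation $S^T\phi=C^+Bu$ up to a constant.}

\prf Put $t=f+w$, which is local by Lemma~1, and $\tilde\chi=X(1+XtX)^{-1}X$. By (H3) and Lemma~2, $\tilde\chi$ is bounded and non-negative. Multiplying out shows that $(1+\chi t)^{-1}=1-\tilde\chi t$ and $\tilde\chi=(1+\chi t)^{-1}\chi$. Lemma~1 with $a=0$ then shows that $\tilde\chi$ is local.

Inserting (\ref{w}) into the first equation of (\ref{lr}) gives the unique solution $\varrho=-\tilde\chi w(Ju+\lambda SU)$. Hence $\phi=W(Ju+\lambda SU)$ with the local symmetric operator $W=w-w\tilde\chi w$. This yields (\ref{response}) and (i), with
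\begin{equation}
A=K+J^TWJ,\qquad B=\lambda S^TWJ,\qquad C=\lambda-\lambda^2S^TWS .
\end{equation}
On constant functions $w$ acts as $1/\lambda$ and $\tilde\chi$ vanishes, so $W$ acts as $1/\lambda$. Together with $\int Ju=0$ this proves (ii).

Since $W\le w$, we have
\begin{equation}
U\cdot CU\ge\lambda|U|^2-\lambda^2\langle SU,wSU\rangle=\min_\phi\Big\{\frac{\|\nabla\phi\|^2}{4\pi}+\lambda|S^T\phi-U|^2\Big\}.
\end{equation}
For any $\phi$ we have $|S^T\phi|_*^2\le\sum_k\|\phi(\cdot+h\mathbf e_k)-\phi\|^2\le h^2\|\nabla\phi\|^2$. Therefore $|U|_*^2\le2h^2\|\nabla\phi\|^2+24|S^T\phi-U|^2$. Because $2h^2=2\pi^2/(4\pi\lambda)$ and $2\pi^2<24$, (iii) holds with $c_0=\lambda/24$.

Finally, the solutions of (\ref{lr}) are precisely the solutions with electrodes for which $Q=0$, and for these $U=S^T\phi$. By (ii) and (iii) the equation $CU=Bu$ determines $U$ up to a constant. This gives (\ref{schur}). \done

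The matrix $C$ is the capacitance matrix of the electrodes embedded in the glass. The whole dipolar tail, with its disordered screening, is generated by inverting it.

From now on $\Lambda_1,\kappa,c_0$ are fixed. We denote by $\mathcal G$ the class of all systems that obey (\ref{response}), (\ref{schur}), (i)--(iii) and the two bounds on the number of atoms in (H1). The remaining results use only membership in $\mathcal G$. They therefore hold for any electronic structure method for which these properties can be verified.

\section{Vibrational properties}

We assume that the glass is at a local minimum, so that $\Phi\ge0$. The dynamical matrix $D_{II'}=\Phi_{II'}/\sqrt{M_IM_{I'}}$ has ordered eigenvalues $\omega_p^2$, and the vDOS is $g(\omega)=(3N)^{-1}\sum_p\delta(\omega-\omega_p)$. The masses are at least one in atomic units, so an error bound for $\Phi$ also holds for $D$. Estimates carry a hat, and negative eigenvalues of $\hat D$ are replaced by zero when we compute frequencies. We measure the error of the vDOS by the Wasserstein distance $W_1(g,\hat g)$, the supremum of $\int\varphi\,(g-\hat g)\,d\omega$ over all $\varphi$ with Lipschitz constant one.

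The norm of $C^+$ grows as $n^2$, so small errors in $B$ and $C$ could be strongly amplified in (\ref{schur}). The next lemma shows that this does not happen if the errors respect the sum rules (ii).

\res{Lemma 3} {\it Let $A'$ and $C'$ be symmetric, $C'\one=0$ and $B'^T\one=0$. Suppose that the entries of $A',B',C'$ at distance $d$ are at most $\beta(d)$ in modulus, except possibly those of $B'$ and $C'$ at $d=0$. Put $\Theta=\sum_z(1+|z|)^2\beta(|z|)$, where $z$ runs over the offsets between cells. Then}
\begin{equation}
\|A'\|\le c\Theta,\qquad|U\cdot B'u|\le c\Theta|U|_*|u|,\qquad|U\cdot C'U'|\le c\Theta|U|_*|U'|_* .
\label{forms}
\end{equation}

\prf The first bound is the Schur test. Let $\alpha(j)$ be the cell of the displacement component $j$. The sum rules give
\[
U\cdot B'u=\sum_{\alpha,j}B'_{\alpha j}(U_\alpha-U_{\alpha(j)})u_j,\qquad
U\cdot C'U'=-\frac12\sum_{\alpha,\alpha'}C'_{\alpha\alpha'}(U_\alpha-U_{\alpha'})(U'_\alpha-U'_{\alpha'}),
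\]
and the entries at $d=0$ drop out. A shift by $z$ consists of at most $3|z|$ unit shifts, so $|U_{\cdot+z}-U|\le3|z|\,|U|_*$. We apply the Cauchy-Schwarz inequality at fixed $z$ and sum over $z$. \done

For $A,B,C$ themselves $\Theta\le c$. Hence $U=C^+Bu$ obeys $c_0|U|_*^2\le U\cdot Bu\le c|U|_*|u|$, and therefore
\begin{equation}
|C^+Bu|_*\le c|u|,\qquad\|\Phi\|\le c .
\label{apriori}
\end{equation}

Our first scheme is deterministic. We choose an integer range $\ell\ge1$ and divide each axis of the box into consecutive intervals of between $2\ell+1$ and $4\ell+1$ cells. If $n<2\ell+1$ we use a single interval. A cell contains at most $3b+1$ variables, namely the displacement components and one potential. The color of a variable consists of its index within the cell and the three positions of the cell within its intervals. Two variables of the same color are then at distance at least $2\ell+1$.

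For each color we do one calculation with electrodes, with input 1 on the variables of that color and 0 on all others. We write (\ref{response}) as $(F,-Q)=\mathcal M\,(u,U)$, where the symmetric matrix $\mathcal M$ has the blocks $A,B^T,B,-C$. If variables $i$ and $j$ are at distance at most $\ell$, we estimate $\mathcal M_{ij}$ by output $i$ of the calculation for the color of $j$. All other entries are set to zero. We symmetrize the result and then adjust the entries of $\hat B$ and $\hat C$ at distance zero so that (ii) holds. Finally we put $\hat\Phi=\hat A+\hat B^T\hat C^+\hat B$.

\res{Theorem 2} {\it For every system in $\mathcal G$ this scheme uses at most $(3b+1)(4\ell+1)^3$ calculations. If $\ell^7e^{-\kappa\ell}+\ell^5\sigma$ is below a constant independent of $N$, then}
\begin{equation}
\|\hat\Phi-\Phi\|\le c\,\big(\ell^7e^{-\kappa\ell}+\ell^5\sigma\big).
\label{thm2}
\end{equation}

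\prf Let $i$ and $j$ be at distance at most $\ell$. All other variables with the color of $j$ are farther than $\ell$ from $i$. By (i) the error in $\mathcal M_{ij}$ is therefore at most $c\ell^2e^{-\kappa\ell}+\sigma$, and symmetrization preserves this bound. At distance $d>\ell$ the error is at most $\Lambda_1e^{-\kappa d}$. Thus Lemma~3 applies to $\hat A-A$, $\hat B-B$, $\hat C-C$ with $\Theta\le c(\ell^7e^{-\kappa\ell}+\ell^5\sigma)$. For small $\Theta$ this implies $\hat C\ge c_0\Lap/2$, so (\ref{apriori}) also holds for the estimated matrices.

Now we use
\begin{equation}
u\cdot\Phi u=\max_U\{u\cdot Au+2U\cdot Bu-U\cdot CU\}
\end{equation}
and the same formula for $\hat\Phi$. Both maximizers satisfy $|U|_*\le c|u|$. For such $U$ the two expressions in braces differ by at most $c\Theta|u|^2$, by (\ref{forms}). The two maxima therefore differ by at most the same amount. \done

Accuracy $\eta$ thus requires $\ell=(1+o(1))\kappa^{-1}\ln(1/\eta)$ and outputs with an error of order $\eta/\ell^5$, for any $N$. The matrix $\hat\Phi$ is dense, but it is stored in $O(N\ell^3)$ numbers. Since $\hat C$ lies between two constant multiples of $\Lap$, one can apply $\hat C^+$ by conjugate gradients with a Fourier preconditioner, in a number of iterations independent of $N$.

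Our second scheme needs no change to the DFT code. We draw $m$ independent displacements $u^\mu$ with standard Gaussian components. For each one we do an ordinary calculation and record $F^\mu$ and the cell potentials $U^\mu=S^T\phi^\mu$. We then minimize
\begin{equation}
\mathcal E=\sum_{\mu=1}^m\Big(|\hat Au^\mu+\hat B^TU^\mu-F^\mu|^2+|\hat Bu^\mu-\hat CU^\mu|^2\Big)
\label{fit}
\end{equation}
over all matrices of range $\ell$ that satisfy (i), (ii) and $\hat C\ge c_0\Lap/2$. The entries of $\hat B$ and $\hat C$ at distance zero are exempt from (i). We call such matrices admissible. This is a convex problem, in which $\Lambda_1,\kappa,c_0$ are taken as known. The constraint on $\hat C$ is essential, since without it $\hat B=\hat C=0$ would fit the second term. We define $\hat\Phi$ as before. Gaussian probes have been analyzed for approximating a matrix by a sparse one in Ref.~\cite{amsel}. The difference here is that the inputs $U^\mu$ cannot be chosen and may be nearly degenerate, so $A,B,C$ need not be identifiable. Nevertheless $\Phi$ is.

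\res{Theorem 3} {\it Let $\ell$ exceed a constant independent of $N$, and put $p=(3b+1)(2\ell+1)^3+1$. For every system in $\mathcal G$, $m=16p$ ordinary calculations give
\begin{equation}
\frac1N\,\mathbb E\|\hat\Phi-\Phi\|_F^2\le c\,\zeta^{3/5},\qquad\zeta=\ell^8e^{-2\kappa\ell}+\sigma^2,
\label{thm3}
\end{equation}
where $\|\cdot\|_F$ is the Frobenius norm. In particular $\mathbb E\,W_1(g,\hat g)\le c\,\zeta^{3/20}$.}

\prf For admissible matrices define the residual operator $R=(R_1,R_2)$ by
\begin{equation}
R_1u=\hat Au+\hat B^TU-\Phi u,\qquad R_2u=\hat Bu-\hat CU,\qquad U=C^+Bu .
\end{equation}
The vector $R_2u$ has zero sum. By (\ref{forms}) and (\ref{apriori}),
\begin{equation}
\|R_1\|+\|\Lap^{-1/2}R_2\|\le c ,
\label{bounded}
\end{equation}
and hence $\|R\|\le c$. For exact data $\mathcal E=\sum_\mu|Ru^\mu|^2$.

{\it The fit is good on the data.} Truncate $A,B,C$ at range $\ell$ and restore (ii) through the entries at distance zero. The changes satisfy Lemma~3 with $\Theta\le c\ell^4e^{-\kappa\ell}$. For large $\ell$ the truncated matrices are thus admissible, and their residual operator has norm at most $c\Theta$. For exact data their expected value of $\mathcal E$ is at most $cmN\Theta^2$. Admissible matrices are uniformly bounded, so errors in the data change $\sqrt{\mathcal E}$ by at most $c\sigma\sqrt{mN}$. From now on $R$ belongs to the minimizer. We have shown that
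\begin{equation}
\mathbb E\sum_\mu|Ru^\mu|^2\le cmN\zeta .
\label{train}
\end{equation}

{\it The fit is good for all displacements.} Row $R_i$ of $R$ is a combination of at most $p$ linear functionals of $u$. These are the components of $u$ and of $C^+Bu$ within distance $\ell$, and possibly $(\Phi u)_i$. Their span depends neither on the data nor on the fit. In an orthonormal basis of this span the $u^\mu$ form a standard Gaussian matrix with $m$ rows and at most $p$ columns. Its smallest singular value is below $\sqrt m-\sqrt p-x$ with probability at most $e^{-x^2/2}$~\cite{davidson}. We take $x=\sqrt m/4$. Except with probability $e^{-m/32}$ we then have $\sum_\mu(R_i\cdot u^\mu)^2\ge m|R_i|^2/4$. In the exceptional case we use $|R_i|\le c$. Summing over the at most $cN$ rows and using (\ref{train}) gives
\begin{equation}
\mathbb E\|R\|_F^2\le cN(\zeta+e^{-m/32})\le cN\zeta .
\label{general}
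\end{equation}

{\it The residual controls the force constants.} Substituting the definitions shows that
\begin{equation}
\hat\Phi-\Phi=R_1+\hat B^T\hat C^+R_2 .
\end{equation}
For $y$ of zero sum, $\hat C\ge c_0\Lap/2$ gives $|\hat C^+y|_*\le c|\Lap^{-1/2}y|$. By (\ref{forms}) we get
\begin{equation}
\|\hat\Phi-\Phi\|_F\le\|R_1\|_F+c\|\Lap^{-1/2}R_2\|_F .
\end{equation}
The eigenvalues of $\Lap$ are $4\sum_{j=1}^3\sin^2(\pi k_j/n)$, so at most $c\tau^3n^3$ of them lie in $(0,\tau^2]$. We use (\ref{bounded}) on these modes and $\Lap^{-1/2}\le1/\tau$ on the others. This yields
\begin{equation}
\|\Lap^{-1/2}R_2\|_F^2\le c\tau^3N+\tau^{-2}\|R_2\|_F^2 .
\end{equation}
With $\tau=\zeta^{1/5}$ and (\ref{general}) we obtain (\ref{thm3}) for $\zeta\le1$. For $\zeta>1$ it follows from the boundedness of $\Phi$ and $\hat\Phi$.

Finally, $W_1(g,\hat g)\le(3N)^{-1}\sum_p|\omega_p^2-\hat\omega_p^2|^{1/2}$. By the Hoffman-Wielandt and H\"older inequalities this is at most $(\|\hat D-D\|_F^2/3N)^{1/4}$. \done

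Thus $O(\log^3(1/\eta))$ ordinary calculations, with $\sigma$ a fixed power of $\eta$, give the vDOS to accuracy $\eta$ for any $N$. Replacing $\eta$ by $\eta/\sqrt N$ in (\ref{thm3}) shows that $O(\log^3(N/\eta))$ of them, with correspondingly smaller $\sigma$, also give $\Phi$ in operator norm.

\section{Infrared spectra}

An optical spectrum probes particular collective displacements, so a bound on the average error of the modes is not sufficient for it. The operator norm bound of Theorem~2 is. Suppose that $\|\hat D-D\|\le\eta$. By Weyl's inequality,
\begin{equation}
|\hat\omega_p^2-\omega_p^2|\le\eta\qquad\mbox{for all }p .
\label{weyl}
\end{equation}
A normalized eigenvector $\hat{\mathbf e}$ of $\hat D$ with eigenvalue $x$ satisfies $|(D-x)\hat{\mathbf e}|\le\eta$. Its total weight on the true modes with $|\omega_p^2-x|\ge y$ is therefore at most $\eta^2/y^2$.

With a line width $\Gamma$ the dielectric function discussed in Ref.~\cite{kob} takes the form
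\begin{equation}
\epsilon(\omega)=\epsilon_\infty+\frac{4\pi}{3(nh)^3}\sum_{j=1}^3z_j\cdot(D-\omega^2-i\Gamma\omega)^{-1}z_j\quad ,
\end{equation}
where $z_j$ has the components $Z_{I,jk}/\sqrt{M_I}$ and $Z_I$ is the Born charge tensor. It is known that $\epsilon_\infty$ and all the $Z_I$ follow from the response to a uniform field in three directions~\cite{umari}, so we regard them as given. The resolvent identity yields
\begin{equation}
|\hat\epsilon(\omega)-\epsilon(\omega)|\le\frac{\Omega^2\,\eta}{\Gamma^2\omega^2},\qquad\Omega^2=\frac{4\pi}{3(nh)^3}\sum_j|z_j|^2 .
\end{equation}
The ionic plasma frequency $\Omega$ is an intensive quantity. At fixed $\omega$ and fixed tolerance, resolving a width $\Gamma$ thus takes $O(\log^3(1/\Gamma))$ calculations for any $N$. The same inequality applies to Raman and one-phonon neutron spectra, with $z_j$ replaced by the corresponding coupling vectors.

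\section{Minimal number of calculations}

We now show that the exponent 3 is optimal in $\mathcal G$, even if one asks only for the vDOS. The proof conditions a rotation-invariant ensemble on the calculations already done, a device known from other lower bounds for matrix-vector algorithms~\cite{simchowitz}. We apply it to the two components of the orthogonal group.

\res{Theorem 4} {\it Let $b\ge2$ and $\Lambda_1\ge6c_0e^\kappa$, and let $s$ be an even integer with $2\le s\le n$. Consider any procedure that estimates the vDOS from fewer than $s^3/2$ calculations of either kind, using their outputs $(F,Q)$ or $(F,U)$. The calculations may be exact, and may be chosen adaptively and at random. Then there is a system in $\mathcal G$, with $N=2n^3$ and $\Phi\ge0$, for which
\begin{equation}
W_1(g,\hat g)\ge c\,s^{-9}e^{-\kappa s}
\end{equation}
with probability larger than $1/3$.}

\prf Each cell contains a diatomic molecule with unit masses and stretching coordinate $\xi_\alpha=(u_{\alpha,1}-u_{\alpha,2})\cdot\mathbf e_1/\sqrt2$. We take $B=0$ and $C=c_0\Lap$, so that $\Phi=A$ and the potentials carry no information. The coordinates orthogonal to the $\xi_\alpha$ are decoupled from them. They have any fixed non-negative force constants with Cartesian entries at most $\Lambda_1e^{-\kappa d}/2$.

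Put $k=s^3$ and choose $q=\lfloor n/s\rfloor^3\ge n^3/(8k)$ disjoint cubes of $k$ cells each. In cube $j$ the force constants of the $\xi_\alpha$ are
\begin{equation}
a+\delta\,\frac{O_j+O_j^T}{2},\qquad a=\frac{\Lambda_1}2,\quad\delta=a\,e^{-\kappa s},
\end{equation}
where $O_j$ is an orthogonal $k\times k$ matrix. Outside the cubes each $\xi_\alpha$ has stiffness $a$. Distances within a cube are less than $s$, so the system is in $\mathcal G$, and $\Phi\ge0$. We compare two ensembles in which the $O_j$ are independent and uniformly distributed. In the ensemble $(+)$ all determinants are $+1$, and in the ensemble $(-)$ all are $-1$.

{\it The two ensembles produce the same data.} Let the $O_j$ first be uniform on the full orthogonal group. Whenever a calculation displaces cube $j$ by $\xi$, we reveal both $O_j\xi$ and $O_j^T\xi$, which determine the output. After $m$ calculations the information about $O_j$ is its action on a subspace $E_j$ of dimension at most $2m$.

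Conditionally on this information, the $O_j$ map $E_j^\perp$ onto $(O_jE_j)^\perp$ by independent, uniformly distributed isometries. This follows by induction. The next displacement is fixed by the past, and it reveals at most one further column and one further row of each isometry in suitable bases. By invariance the remaining part is again uniform.

If $2m<k$, no $E_j^\perp$ is trivial. The determinants are then conditionally independent fair signs, and hence they are independent of the data. Conditioning on their values does not change the law of the data, so $\hat g$ has the same law in both ensembles.

{\it The two ensembles have different spectra.} Let $\theta_0=1/(20k)$, $\omega_+^2=a+\delta$ and $\omega_-^2=a+\delta\cos\theta_0$. The difference $\varpi=\omega_+-\omega_-$ is at least $c\,k^{-2}e^{-\kappa s}$. We use the test function
\begin{equation}
\varphi(\omega)=\min\{\max(\omega-\omega_-,0),\ \varpi\},
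\end{equation}
which has Lipschitz constant one. Let $\mathcal S$ be the sum of $\varphi(\omega_p)$ over the stretching modes of all cubes.

Since $k$ is even, a matrix with determinant $-1$ has the eigenvalue $+1$. In the ensemble $(-)$ we therefore always have $\mathcal S\ge q\varpi$. In the ensemble $(+)$ the eigenvalues of $O_j$ are $k/2$ pairs $e^{\pm i\theta}$, and the mean density of the angles on $[0,\pi]$ is~\cite{meckes}
\begin{equation}
\frac1\pi\Big(1+2\sum_{l=1}^{k/2-1}\cos^2l\theta\Big)\le\frac k\pi\quad .
\end{equation}
Only angles below $\theta_0$ contribute, so $\mathbb E\,\mathcal S\le2q\varpi k\theta_0/\pi=q\varpi/(10\pi)$. By Markov's inequality $\mathcal S\le q\varpi/2$ with probability at least $14/15$.

All other modes are the same in both ensembles. Apart from this exceptional event, the values of $\int\varphi g$ in the two ensembles are therefore separated by a gap of at least
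\begin{equation}
\frac{q\varpi}{12n^3}\ge\frac{\varpi}{96k}\ge c\,s^{-9}e^{-\kappa s}.
\end{equation}
Suppose that for every system the error were less than half this gap with probability at least $2/3$. Then $\int\varphi\hat g$ would exceed the midpoint of the gap with probability at least $2/3$ in $(-)$, and at most $1/3+1/15$ in $(+)$. This contradicts the equality of the two laws. \done

For $n\ge\kappa^{-1}\ln(1/\eta)$, accuracy $\eta$ therefore requires at least $(\frac12-o(1))\,\kappa^{-3}\ln^3(1/\eta)$ calculations. For smaller boxes it requires a number proportional to $N$. Together with Theorems~2 and~3, and with the direct use of $3N$ calculations, this shows that the optimal number in $\mathcal G$ is of order
\begin{equation}
\min\{N,\ \log^3(1/\eta)\}.
\end{equation}
The order is the same for the vDOS alone and, with electrodes, for the entire dynamical matrix.

\section{Conclusions and outlook}

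We have shown that the long range of the Coulomb interaction does not force the number of {\it ab initio} calculations for the vibrations of a glass to grow with the sample. One auxiliary potential per cell turns the force constants into an exact combination of local matrices. These determine $\Phi$ after a number of calculations that is set by the decay length and the accuracy. At fixed accuracy the electronic structure cost of the dynamical matrix thus scales with $N$ in the same way as that of a single response calculation, whether the solver is cubic or linear in $N$.

The results have limits. Theorem~1 is proved for local pseudopotentials and the local density approximation. Its hypotheses exclude metals, and also close pairs of resonant defects, which can occur in very large random samples. The bound (\ref{weyl}) is absolute, so a small relative error for the longest sound waves requires $\eta$ to decrease as a power of $N$. This costs $O(\log^3N)$ calculations. Theorem~4 concerns procedures that see only the responses of a system in $\mathcal G$. It does not restrict algorithms that work directly with the Hamiltonian. Finally, our constants are not optimized and the fit (\ref{fit}) has a cost of its own, so the sample size at which the schemes pay off has to be found by numerical tests.

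Two questions remain open. One is whether the optimal number of calculations can be reached from the forces alone, without reading the potential. The other is whether Eq.~(\ref{schur}) has an equally economical extension to the cubic force constants, which determine the damping of the modes.

\end{document}
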